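# Polar Coding for All Absolutely Regular Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that polar codes achieve the information rate of every absolutely regular ($\beta$-mixing, weak Bernoulli) process. No mixing rate or state structure is assumed, Arıkan's transform is not modified, and decoding takes $O(N\log N)$ operations. We further prove that the high-entropy bits of the transform are jointly uniform in total variation, given the earlier bits and the observations. Both results hold although the individual synthetic channels may polarize arbitrarily slowly. Two examples mark the limits. On one stationary coding of an i.i.d. process, polar codes fail at every positive rate. For one strongly mixing process, the high-entropy bits are not jointly uniform.

## I. Introduction

Arıkan's polar codes [1] attain the symmetric capacity of binary-input memoryless channels with complexity $O(N\log N)$. The proof has two steps. The first shows that the synthetic channels polarize. The second shows that they do so fast enough for a union bound over all $N$ of them to vanish [1], [2].

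With memory, the second step can fail for very simple models. Consider a channel that alternates between noiseless periods and bursts of erasures, with independent period lengths of finite mean. If the burst lengths have a heavy tail, a whole block may be erased with probability $1/\log\log N$. Every synthetic channel then has at least this much entropy, and the union bound is useless. We ask whether polar codes work nevertheless, and more generally how much memory they tolerate.

The known coding theorems require much stronger hypotheses. Şaşoğlu and Tal [3] proved polarization, and fast polarization of the low-entropy set, for $\psi$-mixing processes with finite $\psi_0$. They conjectured that the high-entropy set polarizes equally fast, which is the property used for nonuniform inputs [4] and for secrecy. Shuval and Tal [5] established it for finite-state hidden Markov processes. The efficient decoder of Wang et al. [6] also needs finitely many states, and its cost is cubic in their number. Modified transforms give polynomial blocklengths [7] and universal codes [8], again for finite-state models. The neural decoder of [9] has a cost that does not grow with the number of states, and comes with a consistency guarantee for finite-state channels.

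We show that absolute regularity alone suffices, at both ends of the polarization. On the low-entropy set we obtain vanishing block error probability with an $O(N\log N)$ decoder. On the high-entropy set we obtain joint uniformity in total variation, which is the conclusion that the conjecture of [3] was meant to supply. The proofs replace the union bound by an argument that confines all long-range effects to one unlikely event. Two counterexamples then show that neither of the two standard weakenings of absolute regularity supports both conclusions.

## II. Setting

Let $Z_t=(X_t,Y_t)$, $t\in\mathbb Z$, be a stationary process with $X_t\in\{0,1\}$ and $Y_t$ in a finite alphabet. Write $\mathcal Z$ for the alphabet of $Z_t$, and $\|\cdot\|$ for total variation distance, normalized to be at most $1$.

**Definition 1 (Absolutely regular).** Let $\beta(k)$ be the total variation distance between the law of $(Z_{-\infty}^0,Z_{k+1}^\infty)$ and the product of its two marginals. The process is *absolutely regular* if $\beta(k)\to0$.

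The mixing coefficients of [3] satisfy $\beta(k)\le\psi_k-1$, so all processes treated there are included. So is every function of a stationary, irreducible, aperiodic Markov chain with countably many states, or of an aperiodic Harris chain [10, Section 3]. This covers the burst channel above, whenever its state chain is aperiodic.

There are two standard wider classes. A process is *strongly mixing* if $|\Pr(A\cap B)-\Pr(A)\Pr(B)|\to0$ as $k\to\infty$, uniformly over $A\in\sigma(Z_{-\infty}^0)$ and $B\in\sigma(Z_{k+1}^\infty)$. It is a *B-process* if it is a stationary coding of an i.i.d. process. Absolute regularity implies both properties [10], [11].

For $N=2^n$, let $U_1^N=X_1^N\mathsf B_N\mathsf G_N$ be the polar transform [1], and put
$$Q_i=(U_1^{i-1},Y_1^N),\qquad \mathcal H=\lim_{N\to\infty}\tfrac1N H(X_1^N|Y_1^N).$$

A *sequential decoder* for $\mathcal L\subseteq\{1,\dots,N\}$ is given $Y_1^N$ and the bits $U_i$, $i\notin\mathcal L$. It guesses the other bits in order, each from $Y_1^N$ and the preceding bits. Thus it succeeds exactly when all its guesses, computed from the true $Q_i$, are correct. The *successive cancellation (SC) decoder* always guesses the likelier value under the true law.

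Let $P_N$ be the law of $(U_1^N,Y_1^N)$. For $\mathcal U\subseteq\{1,\dots,N\}$, define $P_N^{\mathcal U}$ as follows. Draw $Y_1^N$ from its true law, and then draw $U_1,\dots,U_N$ in order: uniformly if $i\in\mathcal U$, and from $P_N(U_i|Q_i)$ otherwise. Conditional laws given null histories are taken to be uniform.

## III. Main Results

**Theorem 1 (Low-entropy set).** *Let the process be absolutely regular. There are sets $\mathcal L_N$ with $|\mathcal L_N|/N\to1-\mathcal H$, and sequential decoders for them that use $O(N\log N)$ operations and have block error probability tending to $0$. The block error probability of the SC decoder for $\mathcal L_N$ tends to $0$ as well.*

We count arithmetic operations on real numbers, and look-ups in precomputed tables of total size $O(N)$. The implied constants are absolute, though large. The sets and tables depend on the process, and we make no claim about the cost of computing them.

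**Theorem 2 (High-entropy set).** *Let the process be absolutely regular. There are sets $\mathcal U_N$ with $|\mathcal U_N|/N\to\mathcal H$ such that*
$$\|P_N-P_N^{\mathcal U_N}\|\to0 .$$

In particular, the bits indexed by $\mathcal U_N$ form a key of optimal rate that is asymptotically uniform and independent of $Y_1^N$. Theorem 2 says nothing about the speed at which a single index polarizes, so it does not decide the conjecture of [3] as stated. It does give the coding theorem that motivated the conjecture. Let $\mathcal H_X$ be the entropy rate of $X$.

**Corollary 3 (Channel coding).** *Let the process be absolutely regular. The Honda–Yamamoto scheme [4] gives polar codes for the channels $P_{Y_1^N|X_1^N}$ with rate tending to $\mathcal H_X-\mathcal H$ and error probability tending to $0$. If the $X_t$ are i.i.d. and uniform, these codes are cosets of ordinary polar codes, and can be encoded and decoded in $O(N\log N)$ operations.*

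By quantization, Theorem 1 and Corollary 3 extend to outputs in any standard Borel space; see the appendix. They therefore apply, for example, to Gauss–Markov fading.

The next two theorems show what happens in the wider classes.

**Theorem 4 (Coding may fail for B-processes).** *For every $\epsilon_0>0$ there is a B-process with the following properties. The $X_t$ are i.i.d. and uniform, and $Y$ is obtained by erasing a set of positions that is independent of $X$. Each position is erased with probability at most $\epsilon_0$. Yet whenever $\liminf|\mathcal L_N|/N>0$, every sequence of sequential decoders for $\mathcal L_N$ has block error probability tending to $1$.*

**Theorem 5 (Uniformity may fail under strong mixing).** *There is a strongly mixing B-process with $\mathcal H>0.9$ such that $\liminf\|P_N-P_N^{\mathcal U_N}\|\ge1/2$ whenever $|\mathcal U_N|/N\to\mathcal H$.*

We do not know whether Theorem 1 alone extends to all strongly mixing processes.

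## IV. Notation

Logarithms are binary. We write $(s,t]=\{s+1,\dots,t\}$. For a set $A$ of times, $Z_A$ is the restriction of the process to $A$, and $p(Z_A)$ is the probability of the observed string.

We identify an index $i$ with the binary expansion of $i-1$. For an interval $V$ of length $2^k$ and $a\in\{0,1\}^k$, let $U_V(a)$ and $Q_V(a)$ be the analogs of $U_i$ and $Q_i$ for the block $Z_V$. We use three elementary facts.

**(N1)** Cut $V$ into equal consecutive intervals $J_1,\dots,J_{2^s}$. For each $a$, the vector $(U_V(ac))_{c\in\{0,1\}^s}$ is the polar transform of $(U_{J_k}(a))_k$. Hence $Q_V(ac)$ is equivalent to all the $Q_{J_k}(a)$ together with the bits $U_V(ac')$, $c'<c$.

**(N2)** For $c\in\{0,1\}^s$, define a monotone Boolean function $\phi_c$ of $2^s$ bits by
$$\phi_\emptyset(e)=e,\qquad \phi_{c0}(e,e')=\phi_c(e)\vee\phi_c(e'),\qquad \phi_{c1}(e,e')=\phi_c(e)\wedge\phi_c(e').$$
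Regard $e$ as an erasure pattern. If $\phi_c(e)=0$, then entry $c$ of the transform is a linear function of the earlier entries and the unerased inputs. If $\phi_c(e)=1$, then $|e|\ge2^{|c|}$, where $|\cdot|$ is Hamming weight. Also, $\sum_c\phi_c(e)=|e|$. All three claims follow by induction on $s$.

**(N3)** The *bias* of a bit given an observation is the random variable $\Pr(0|\cdot)-\Pr(1|\cdot)$. Suppose the two halves of a block are independent, and have absolute biases $\Delta_1,\Delta_2$ at index $a$. Then the block has absolute bias $\Delta_1\Delta_2$ at $a0$, and at most $\Delta_1+\Delta_2$ at $a1$. Indeed, the latter bias is $(x+y)/(1+xy)$ with $|x|=\Delta_1$ and $|y|=\Delta_2$.

The following lemma compares true biases with those computed from a simpler law.

**Lemma 6.** *Let $T$ be a finite-valued random variable and $q(\cdot|T)$ a conditional law for $Z_1^N$. Suppose that*
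$$\kappa=E\log\frac{P(Z_1^N|T)}{q(Z_1^N|T)}<\infty .$$
*Let $x_i$ and $x_i'$ be the biases of $U_i$ given $(Q_i,T)$ under $P$ and $q$, both evaluated at the true data. Then $\frac1N\sum_iE|x_i-x_i'|\le\sqrt{2\kappa/N}$.*

*Proof.* The chain rule for divergence and Pinsker's inequality give $\kappa\ge\frac12\sum_iE(x_i-x_i')^2$. Apply the Cauchy–Schwarz inequality. ∎

## V. Proof of Theorem 1

In this section and the next, the process is absolutely regular and $n$ is large. The decoder has three layers. The first makes guesses that are correct with probability $1-o(1)$. The second makes their error probabilities polynomially small outside one unlikely event. The third removes the remaining errors.

We start from ordinary polarization. The argument of [3] adapts to our hypothesis, and a short version is given in the appendix.

**Lemma 7.** *For every $\delta\in(0,1)$, the fraction of indices with $H(U_i|Q_i)<\delta$ tends to $1-\mathcal H$.*

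We arrange the time axis in a tree. Set
$$K=16,\qquad g=\lfloor n/20\rfloor,\qquad M=N/K^g,$$
so that $N^{4/5}\le M<KN^{4/5}$. For $0\le j\le g$, a *node of level $j$* is an interval $(kMK^j,(k+1)MK^j]$ with $k\in\mathbb Z$. Nodes of level $0$ are *cells*, and $I=(0,N]$ is a node of level $g$. Let $V^*$ be the union of $V$ and its two neighbors of the same level.

Two of the $K$ children of a node are *far* if their positions differ by at least $4$. In that case a whole child lies between $J^*$ and $J'^*$. For any child, at most $7$ children, including itself, are not far from it.

An index of a level-$j$ node is written $(b,\gamma)$. Here $b\in\{0,1\}^{\log M}$ is the *round*, and $\gamma=(c_1,\dots,c_j)$ is the *path*, with *digits* $c_k\in\{0,1\}^4$. We write $\gamma_k=(c_1,\dots,c_k)$ and $\mathbf 1=1111$.

The first layer works inside each cell. Let $M_0$ be the largest power of $2$ not exceeding $\log\log N$. The cell guesses each bit as the SC decoder would if its sub-blocks of length $M_0$ were independent. This requires a table for the sub-blocks and the usual memoryless recursion above them.

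For this surrogate law, Lemma 6 applies with
$$\frac\kappa M=\frac{H(Z_1^{M_0})}{M_0}-\frac{H(Z_1^M)}M\to0 .$$
The guess at index $i$ errs with probability at most $\frac12H(U_i|Q_i)+E|x_i-x_i'|$. Let $\Delta_B(b)$ be the true absolute bias of $U_B(b)$ given $Q_B(b)$ in a cell $B$. By Lemma 7, there is a sequence $\delta_n\to0$ for which the sets
$$\mathcal B=\{b:\Pr(\text{the cell's guess at }b\text{ is wrong})\le\delta_n\},\qquad \mathcal B'=\{b:E\Delta_B(b)\le\delta_n\}$$
satisfy $|\mathcal B|/M\to1-\mathcal H$ and $|\mathcal B'|/M\to\mathcal H$.

We next single out the nodes in which independence fails badly. They are used only in the analysis, and the decoder is not told which they are.

**Definition 2 (Marking).** A *marking* declares, for each $n$, some nodes of levels $1,\dots,g$ to be *bad* and the rest to be *good*, subject to the following conditions.

- **(M1)** Whether $V$ is bad is a function of $Z_{V^*}$, the same function for all nodes of a level.
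- **(M2)** If $J,J'$ are far children of $V$, and $F,F'$ are nonnegative functions of $Z_{J^*}$ and $Z_{J'^*}$ respectively, then $E[FF'\,1\{V\text{ good}\}]\le4\,E[F]\,E[F']$.
- **(M3)** The expected fraction $\eta_n$ of the cells of $I$ that lie in a bad node tends to $0$.

Condition (M3) concerns all levels at once. Since $\beta$ may decay arbitrarily slowly, it cannot be obtained by summing over levels. We use maximal inequalities instead.

**Lemma 8.** *A marking exists.*

*Proof.* Let $\nu$ be the law of $(Z_{-\infty}^0,Z_{w+1}^\infty)$, and $\nu^\otimes$ the product of its marginals. Let $\Xi^w$ be the positive set in a Hahn decomposition of $\nu-2\nu^\otimes$. Then
$$\nu(\Xi^w)\le2\beta(w),\qquad \nu(A\setminus\Xi^w)\le2\nu^\otimes(A)\quad\text{for every event }A. \tag{1}$$
Let $\Xi^w_t$ be the shift of this event to time $t$. For a cell $B=(t,t+M]$, let $\xi_B$ be the indicator of $\Xi^n_t$, and note that $n\le M$. Let $\bar\xi_V$ be the average of $\xi_B$ over the cells of $V$. Declare $V$ bad if
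$$E[\bar\xi_V\,|\,Z_{V^*}]>\frac1{2K}.$$
Condition (M1) is clear.

For (M2), take a child $J''$ between $J^*$ and $J'^*$. If $V$ is good, then $E[\bar\xi_{J''}|Z_{V^*}]\le1/2$. Since $FF'$ is a function of $Z_{V^*}$, (1) gives
$$E[FF'1\{V\text{ good}\}]\le2E[FF'(1-\bar\xi_{J''})]\le4E[F]E[F'].$$

For (M3), let $V_j$ be the level-$j$ node containing a cell $B\subset I$, and put $\xi_B^*=\max_j\bar\xi_{V_j}$. Fix the realization and let $B$ be uniform in $I$. Doob's $L^2$ inequality bounds the average of $(\xi_B^*)^2$ by $4\bar\xi_I$. Hence the average of $E\xi_B^*$ is at most $\sqrt{8\beta(n)}$.

Now fix $B$. The intervals $V_j^*$ increase with $j$, so $E[\xi_B^*|Z_{V_j^*}]$ is a martingale. It exceeds $1/(2K)$ whenever $V_j$ is bad. Thus $B$ lies in a bad node with probability at most $2K\,E\xi_B^*$, and $\eta_n\le2K\sqrt{8\beta(n)}$. ∎

Fix a marking, and treat the bad nodes as erasures. Set $e_B=0$ for cells. For a node $V$ with children $J_1,\dots,J_K$, set
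$$e_V(\gamma c)=\begin{cases}1&\text{if }V\text{ is bad},\\ \phi_c\big(e_{J_1}(\gamma),\dots,e_{J_K}(\gamma)\big)&\text{if }V\text{ is good}.\end{cases}$$
This is a function of $Z_{V^*}$ and does not involve the round. Let $z(\gamma)=E\,e_V(\gamma)$.

In each recursion below, a digit multiplies an error probability by at most a constant, while the digit $\mathbf 1$ shrinks it greatly. To record this, put
$$\epsilon=\frac{K^{-8K}}{8K},\qquad \omega(\mathbf 1)=24K^2\epsilon,\qquad \omega(c)=3K\quad(c\ne\mathbf 1).$$
Choose $r_0=r_0(n)\le g$ tending to infinity so slowly that $r_0(3K)^{r_0}(\eta_n+\delta_n)\to0$. Call a path $\gamma=(c_1,\dots,c_g)$ *regular* if

- **(R1)** $z(\gamma_j)\le\epsilon$ for all $j\le g$;
- **(R2)** for $r_0\le r\le g$, the product of $\omega$ over the first $r$ digits and the product over the last $r$ digits are both at most $K^{-2r}$.

Let $G$ be the event that $e_I(\gamma)=0$ for *all* regular $\gamma$. The next lemma replaces the usual union bound. Informally, an erasure that depends on a bad node at depth $r$ must pass many digits $\mathbf 1$ on its way up. This is unlikely enough to pay for the $K^r$ choices of the last $r$ digits.

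**Lemma 9.** *The fraction of regular paths tends to $1$, and $\Pr(G)\to1$.*

*Proof.* Let the digits be independent and uniform. Since $\sum_c\phi_c(e)=|e|$, the sequence $z(\gamma_j)$ is a submartingale. By the same identity, the average of $e_I(\gamma)$ over paths is the fraction of cells of $I$ lying in bad nodes. So the final mean is $\eta_n$, and (R1) fails with probability at most $\eta_n/\epsilon$.

If at least $r/(2K)$ of $r$ digits equal $\mathbf 1$, their product is at most $(3K)^r(8K\epsilon)^{r/(2K)}\le K^{-2r}$. By the Chernoff bound, (R2) fails with probability at most $2\sum_{r\ge r_0}\exp(-r/(8K))$, which tends to $0$.

For the second claim, define $e^{(j)}$ like $e$, but treating all nodes of level below $j$ as good. Then $e=e^{(1)}\ge e^{(2)}\ge\dots\ge e^{(g+1)}=0$. Fix $1\le j\le g$, put $r=g-j$, and let $d_V=e_V^{(j)}-e_V^{(j+1)}$. Note that $d_I(\gamma)$ depends on $\gamma$ only through its last $r$ digits.

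Let $V$ have level above $j$, and suppose $d_V(\gamma c)=1$. Then $V$ is good and $d_J(\gamma)=1$ for some child $J$. If $c=\mathbf 1$, then also $e_{J'}(\gamma)=1$ for every child $J'$. Hence
$$d_V(\gamma c)\le\sum_Jd_J(\gamma),\qquad d_V(\gamma\mathbf 1)\le1\{V\text{ good}\}\sum_{J,J'\text{ far}}d_J(\gamma)\,e_{J'}(\gamma).$$
By (M2) and (R1), each digit $c$ of a regular path above level $j$ multiplies $Ed$ by at most $\omega(c)$. For $r\ge r_0$, (R2) therefore gives $\Pr(d_I(\gamma)=1)\le K^{-2r}$. There are at most $K^r$ distinct events of this form.

For $r<r_0$, each such event requires one of the $K^r$ level-$j$ nodes in $I$ to be bad. A given node is bad with probability at most $\eta_n$. Summing over $j$,
$$\Pr(G^c)\le\sum_{r<r_0}K^r\eta_n+\sum_{r\ge r_0}K^{-r}\to0 .$$
∎

The second layer must avoid the erased children without knowing which they are. It can learn them, because for a fixed path they are the same in every round.

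We use the weighted majority algorithm of Littlestone and Warmuth [12]. It follows the weighted vote of a set of experts, and halves the weight of each expert that errs. On every sequence, it makes at most $3(k+\log L)$ mistakes if there are $L$ experts and one of them makes $k$ mistakes.

**Lemma 10.** *There are sets $\mathcal A_N$ with $|\mathcal A_N|/N\to1-\mathcal H$, and guesses $\hat U_i=\hat U_i(Q_i)$ computable in $O(N\log N)$ operations in total, such that*
$$\Pr(\{\hat U_i\ne U_i\}\cap G)\le N^{-1/3}\qquad\text{for all }i\in\mathcal A_N .$$

*Proof.* We define, level by level, a deterministic set of rounds $\mathcal B(\gamma)$ for each path. We also define a guess of $U_V(b,\gamma)$ from $Q_V(b,\gamma)$ for each $b\in\mathcal B(\gamma)$. For cells, use $\mathcal B(\emptyset)=\mathcal B$ and the first layer. Given the guesses at some level, put
$$d_V(b,\gamma)=1\{\text{the guess is wrong and }e_V(\gamma)=0\},\qquad D(b,\gamma)=E\,d_V(b,\gamma),$$
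$$\mathcal B(\gamma c)=\{b\in\mathcal B(\gamma):D(b,\gamma)\le\epsilon\}.$$

At the next level, each node $V$ runs a separate copy of the weighted majority algorithm for each path $\gamma c$, over the rounds in $\mathcal B(\gamma c)$. There is one expert for each $e\in\{0,1\}^K$ with $\phi_c(e)=0$. It uses only the guesses of the children $J_k$ with $e_k=0$.

- If $c\ne\mathbf 1$, the expert substitutes these guesses into the linear function of (N2).
- If $c=\mathbf 1$, the earlier entries determine all differences between the children's bits. Each guess is then a vote for $U_V(b,\gamma\mathbf 1)$, and the expert takes the majority.

The outcomes of earlier rounds are part of $Q_V(b,\gamma c)$, so the weights are available. Each level has $N$ pairs of a node and an index, and each pair costs a constant number of operations. With the usual SC schedule, the total is $O(N\log N)$.

Suppose $e_V(\gamma c)=0$. Then $V$ is good, and $e=(e_{J_k}(\gamma))_k$ is one of the experts. If this expert errs in round $b$, then $d_J(b,\gamma)=1$ for some child $J$. If moreover $c=\mathbf 1$, at most $8$ unerased children are right. At least $8$ children are then erased or wrong, and one of them is far from $J$.

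Put $v_J=d_J+e_J$. With all sums over $b$ ranging over $\mathcal B(\gamma c)$, the mistake bound gives
$$\sum_bd_V(b,\gamma c)\le3K+3\sum_b\sum_Jd_J(b,\gamma),$$
and, when $c=\mathbf 1$,
$$\sum_bd_V(b,\gamma\mathbf 1)\le3K+3\cdot1\{V\text{ good}\}\sum_b\sum_{J,J'\text{ far}}d_J(b,\gamma)\,v_{J'}(b,\gamma).$$

Let $\bar D(\gamma)=M^{-1}\sum_{b\in\mathcal B(\gamma)}D(b,\gamma)$. Along a regular path we have $Ev_{J'}\le2\epsilon$ in the rounds concerned. Taking expectations and using (M2),
$$\bar D(\gamma c)\le\omega(c)\bar D(\gamma)+3K/M .$$
Since $\bar D(\emptyset)\le\delta_n$ and $(3K)^{g+1}/M\le N^{-1/2}$, every regular $\gamma$ satisfies
$$\bar D(\gamma_j)\le\delta_n\prod_{k\le j}\omega(c_k)+N^{-1/2}. \tag{2}$$

The fraction of rounds discarded along $\gamma$ is at most $\sum_j\bar D(\gamma_j)/\epsilon$. By (2), (R2) and the choice of $r_0$, this tends to $0$ uniformly in $\gamma$. Also, $\bar D(\gamma)=O(N^{-2/5})$, so only a vanishing fraction of rounds have $D(b,\gamma)>N^{-1/3}$.

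Let $\mathcal A_N$ consist of the indices $(b,\gamma)$ with $\gamma$ regular, $b\in\mathcal B(\gamma)$ and $D(b,\gamma)\le N^{-1/3}$. On $G$, a wrong guess at such an index implies $d_I(b,\gamma)=1$. ∎

A block may still contain about $N^{2/3}$ wrong guesses. However, four distant blocks are unlikely to err at the same index. Fix $R=2^s$, and let $I_k=((k-1)N,kN]$ for $1\le k\le R$. A superscript $(k)$ denotes the shift of a quantity from $I$ to $I_k$. A *quadruple* is a set of four elements of $\{1,\dots,R\}$ that are congruent modulo $4$. Any $13$ elements contain a quadruple.

**Lemma 11.** *Let $f_1,\dots,f_N$ be $[0,1]$-valued functions of $Z_{I^*}$ with $Ef_i\le N^{-1/3}$. For fixed $R$, as $N\to\infty$,*
$$\sum_i\ \sum_{\text{quadruples }C}\ \prod_{k\in C}f_i^{(k)}\to0\quad\text{in probability}.$$

*Proof.* For a quadruple $C$, the intervals $I_k^*$, $k\in C$, are at least $N$ apart. Their joint law is therefore within $3\beta(N)$ of the product law. Under the product law, the sum over $i$ has mean at most $N\cdot N^{-4/3}$. ∎

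*Proof of Theorem 1.* Consider a block of length $RN$, with indices $(i,c)$, $c\in\{0,1\}^s$. Let $\mathcal L=\{(i,c):i\in\mathcal A_N,\ |c|\ge5\}$.

To decode $(i,c)$, form the vector of guesses $(\hat U_i^{(k)})_k$. Among the vectors whose transform agrees with the known entries $c'<c$, choose one nearest to it, and output entry $c$ of its transform. If the output is wrong, then by (N2) the chosen vector differs from the true one in at least $2^{|c|}\ge32$ places. At least $16$ of the guesses are then wrong.

All the events $G^{(k)}$ hold with probability tending to $1$. Apply Lemma 11 to $f_i=1\{\hat U_i\ne U_i\}1_G$ for $i\in\mathcal A_N$, with $f_i=0$ otherwise. It follows that the block error probability tends to $0$.

For fixed $s$, the density of $\mathcal L$ tends to $(1-\mathcal H)\Pr(\mathrm{Bin}(s,1/2)\ge5)$. Letting $s$ grow slowly enough gives density $1-\mathcal H$ and keeps the error probability vanishing. If also $R2^R\le\log N$, the exhaustive searches fit within the complexity bound.

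Finally, let $\mathcal E$ be the error event of our decoder. By Doob's inequality, the martingale $\Pr(\mathcal E|Q_i)$ stays below $1/2$ with probability at least $1-2\Pr(\mathcal E)$. When it does, each of our guesses is the likelier value. So the SC decoder errs with probability at most $3\Pr(\mathcal E)$. ∎

## VI. Proof of Theorem 2

A decoder may ignore the data between two blocks. A bound on the bias may not, since those data can carry information about both blocks. We will therefore reveal a small part of the process, chosen so that the rest is nearly independent. Revealing information at block boundaries also underlies [5], where a finite state is revealed. Here the revealed part has random size.

Let $A$ be an interval that is split at time $t$ into nonempty parts $A_1$ and $A_2$. Put
$$\rho_A(t)=\frac{p(Z_A)}{p(Z_{A_1})\,p(Z_{A_2})}.$$
The next lemma is proved in the appendix. Part (b) rests on the absolute continuity of the process with respect to the product of its past and future, a property of weak Bernoulli processes that goes back to Ledrappier [13].

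**Lemma 12.** *(a) If $|A_2|\ge w$ and $\lambda>0$, then $\Pr(\{\rho_A(t)>\lambda^2\}\setminus\Xi_t^w)\le(2+|\mathcal Z|^w)/\lambda$.*

*(b) There is a sequence $\tau_w\to0$ such that, for all $k\ge w$ and $\ell\ge1$, the law of $Z_{(-k,\ell]}$ is within $\tau_w$ of $p(Z_{(-k,0]})\,p(Z_{(0,\ell]}|Z_{(-w,0]})$.*

Set $\theta=(N|\mathcal Z|^n)^2$, so that $\log\theta=O(n)$. An interval $A$ made of at least two cells is *irreducible* if $\rho_A(t)>\theta$ at every cell boundary $t$ inside it. We enlarge the marking of Lemma 8. A node $V$ of positive level is now also bad if it meets an irreducible interval $A$ with $|V|/K<|A|\le|V|$. Every cell of an irreducible interval $A\subseteq I$ then lies in a bad node.

**Lemma 13.** *The enlarged rule is a marking.*

*Proof.* The interval $A$ lies in $V^*$, so (M1) holds. Declaring more nodes bad preserves (M2).

There are $O(N^{3/5})$ pairs $(A,t)$ aligned with the cells of $I^*$. Apply Lemma 12(a) to each, with $w=n$ and $\lambda=\sqrt\theta$. With probability $1-O(N^{-2/5})$, every irreducible $A\subseteq I^*$ has $\xi_B=1$ for all its cells but possibly the first.

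On this event, let $V\subseteq I$ be a newly bad node. One of the three nodes forming $V^*$ then has $\bar\xi>1/(6K)$. Consider the maximal nodes $V'\subseteq I^*$ with $\bar\xi_{V'}>1/(6K)$. They are disjoint, so their total length is at most $6KM\sum_{B\subset I^*}\xi_B$. The intervals $V'^*$ cover all newly bad nodes of $I$. By (1), $\eta_n$ increases by at most $108K\beta(n)+O(N^{-2/5})$. ∎

From now on, $e_V$, the regular paths and $G$ refer to the enlarged marking. Lemma 9 applies to it.

Starting from $I$, repeatedly split any piece at its leftmost interior cell boundary with $\rho\le\theta$. This ends in a partition $\mathcal P$ of $I$ into single cells and irreducible intervals, and
$$p(Z_I)\le\theta^{N/M}\prod_{A\in\mathcal P}p(Z_A). \tag{3}$$

Let $S$ be the list of bad nodes in $I$. Let $W$ consist of the $n$ symbols preceding $I$ and the last $n$ symbols of $I$. Let $T$ consist of $S$, $W$, $\mathcal P$ and the contents of the irreducible pieces of $\mathcal P$.

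Define $q(\cdot|T)$ by fixing the irreducible pieces at their given contents, and drawing the other cells independently from the true law of a cell. All cells are independent under $q(\cdot|T)$.

**Lemma 14.** *For this $T$ and $q$, the divergence in Lemma 6 is $\kappa=O(nN/M)$.*

*Proof.* Let $\pi(T)$ be the product of $p(Z_A)$ over the irreducible pieces. We have $P(Z_I|T)\le p(Z_I)/P(T)$. By (3) and Jensen's inequality,
$$\kappa\le\frac NM\log\theta+E\log\frac{\pi(T)}{P(T)}\le\frac NM\log\theta+\log\sum_{\tau}\pi(\tau),$$
where $\tau$ ranges over the values of $T$. For fixed $(S,W,\mathcal P)$, the weights $\pi$ sum to at most $1$. This triple has at most $4^{N/M}|\mathcal Z|^{2n}$ values. ∎

We can now prove the counterpart of Lemma 10. The roles of $0$ and $1$ are exchanged, so we write $\bar\gamma$ for the bitwise complement of a path. Let $\Delta_i$ be the absolute bias of $U_i$ given $(Q_i,W)$.

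**Lemma 15.** *There are sets $\mathcal A'_N$ with $|\mathcal A'_N|/N\to\mathcal H$ such that $E[\Delta_i1_G]\le N^{-1/3}$ for all $i\in\mathcal A'_N$.*

*Proof.* For a node $V\subseteq I$, let $\Delta^q_V(b,\gamma)$ be its absolute bias under $q(\cdot|T)$. We bound it by a function $d_V$ of $Z_{V^*}$.

For cells, set $d_B(b)=\Delta_B(b)$. Write $v_J(b,\gamma)=d_J(b,\gamma)+e_J(\bar\gamma)$. Set $d_V(b,\gamma c)=0$ if $e_V(\bar\gamma\bar c)=1$, and otherwise
$$d_V(b,\gamma c)=\begin{cases}\prod_Jv_J(b,\gamma)&\text{if }\bar c=\mathbf 1,\\[2pt] \min\{1,\sum_Jd_J(b,\gamma)\}&\text{if }\bar c\ne\mathbf 1.\end{cases}$$
Both $d$ and $v$ take values in $[0,1]$.

We claim that $\Delta_V^q(b,\gamma)\le d_V(b,\gamma)$ whenever $e_V(\bar\gamma)=0$ and no node strictly containing $V$ is bad. Such a cell is a single-cell piece of $\mathcal P$, so the claim holds at level $0$.

For the induction step, note that $V$ is good and use (N3). If $\bar c=\mathbf 1$, the bias of $V$ is the product of the biases of its children. For general $c$, it is at most the sum of the absolute biases of the unerased children. To see this, follow the four binary steps that make up $c$. At a step $0$, one half is unerased and the product is at most its absolute bias. At a step $1$, both halves are unerased and we use the sum. This proves the claim.

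The definition of $d_V$ gives $d_V\le\sum_Jd_J$. When $\bar c=\mathbf 1$, it also gives
$$d_V\le1\{V\text{ good}\}\sum_{J,J'\text{ far}}d_Jv_{J'},$$
because $d_V>0$ requires an unerased child.

Let $b\in\mathcal B'$, and let $\bar\gamma$ be regular. By (M2), (R1), (R2) and induction on the level $j$ of $V$,
$$E\,d_V(b,\gamma_j)\le\delta_n\prod_{k\le j}\omega(\bar c_k)\le\epsilon .$$
On $G$ we have $e_I(\bar\gamma)=0$. Therefore
$$E[\Delta_I^q(b,\gamma)1_G]\le K^{-2g}=O(N^{-2/5}). \tag{4}$$

It remains to return to the true law. For $i=(b,\gamma)$, let $x_1,x_2,x_3$ be the true biases of $U_i$ given $(Q_i,W)$, $(Q_i,W,S)$ and $(Q_i,T)$ respectively. Let $x_4$ be its bias under $q(\cdot|T)$. The event $G$ is determined by $S$, and $x_2=E[x_3|Q_i,W,S]$. Thus $E[|x_2|1_G]\le E[|x_3|1_G]$, and
$$E[\Delta_i1_G]\le E|x_1-x_2|+E|x_3-x_4|+E[|x_4|1_G].$$

The last term is bounded by (4). Lemma 6 bounds the average over $i$ of each of the other two. For the first, the divergence is $I(Z_I;S|W)\le N/M$. For the second, it is given by Lemma 14. Both averages are $O(\sqrt n\,N^{-2/5})$. By Markov's inequality, discarding $o(N)$ indices leaves the bound $N^{-1/3}$. ∎

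The last lemma shows that it suffices to find any nearby law with the desired uniformity.

**Lemma 16.** *Let $P^\circ$ be a law under which $U_i$ is uniform given $Q_i$ for every $i\in\mathcal U$. If $\|P_N-P^\circ\|\le\delta$, then $\|P_N-P_N^{\mathcal U}\|\le\sqrt{3\delta}$.*

*Proof.* Factor $P^\circ/P_N$ by the chain rule as $\Lambda\Lambda'$, where $\Lambda$ collects the factors with $i\in\mathcal U$. Then $\Lambda=P_N^{\mathcal U}/P_N$, and $E\Lambda'\le1$ under $P_N$. By Hölder's inequality,
$$1-\delta\le\sum\min\{P_N,P^\circ\}\le E(\Lambda\Lambda')^{1/3}\le\big(E\sqrt\Lambda\big)^{2/3}.$$
Hence $\|P_N-P_N^{\mathcal U}\|^2\le1-(E\sqrt\Lambda)^2\le1-(1-\delta)^3\le3\delta$. ∎

*Proof of Theorem 2.* Fix $R=2^s$ and consider a block of length $RN$. Let $\mathcal U$ consist of the indices $(i,c)$ with $i\in\mathcal A'_N$ and at least four zeros in $c$.

Let $W_0$ be the $n$ symbols preceding $I_1$, and $W_k$ the last $n$ symbols of $I_k$. Define
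$$P'=p(W_0)\prod_{k=1}^Rp(Z_{I_k}|W_{k-1}).$$
By Lemma 12(b), applied once per block, $P'$ is within $R\tau_n$ of the true law of $(W_0,Z_1^{RN})$.

Under $P'$, the blocks are independent given $\mathbf W=(W_0,\dots,W_R)$. Block $k$ has conditional law $p(Z_{I_k}|W_{k-1},W_k)$, so its absolute bias at $i$ is $\Delta_i^{(k)}$. Let $\Delta'(i,c)$ be the absolute bias of the long block under $P'$, given its earlier bits, its observations and $\mathbf W$.

By (N3) and induction on $s$, $\Delta'(i,c)$ is at most a sum of products $\prod_{k\in C'}\Delta_i^{(k)}$. The sets $C'$ are distinct, and each has size $2^{s-|c|}\ge16$, so each contains a quadruple. Therefore
$$\sum_{(i,c)\in\mathcal U}\Delta'(i,c)\le R2^R\sum_{i\in\mathcal A'_N}\ \sum_{\text{quadruples }C}\ \prod_{k\in C}\Delta_i^{(k)}.$$
By Lemmas 9, 11 and 15, the right side tends to $0$ in probability under the true law. It therefore does so under $P'$.

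Obtain $P''$ from $P'$ by making each bit in $\mathcal U$ uniform given the earlier bits, the observations and $\mathbf W$. Then
$$\frac{P''}{P'}\ge\prod_{\mathcal U}\frac1{1+\Delta'}\ge1-\sum_{\mathcal U}\Delta' .$$
Hence $\|P'-P''\|\le E_{P'}\min\{1,\sum_{\mathcal U}\Delta'\}\to0$. The bits in $\mathcal U$ remain conditionally uniform when $\mathbf W$ is summed out. Lemma 16 now gives $\|P_{RN}-P_{RN}^{\mathcal U}\|\to0$.

The density of $\mathcal U$ tends to $\mathcal H\cdot\Pr(\mathrm{Bin}(s,1/2)\ge4)$. Letting $s$ grow slowly completes the proof. ∎

## VII. Proof of Theorem 4

It was observed in [14] that an erasure burst of length about $2\sqrt N$ can defeat a polar code. To defeat every choice of $\mathcal L_N$, we plant sparse patterns at all scales, each aimed at a random index.

Let $t[j]$ be the digit of weight $2^{j-1}$ in the binary expansion of $t-1$. Then
$$U_I(a)=\sum_{t=1}^NX_t\prod_{j:a_j=1}t[j]\pmod 2. \tag{5}$$
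For $a\in\{0,1\}^n$, let
$$\Gamma_a=\Big\{\sum_{j:a_j=1}\sigma_j2^{j-1}:\ \sigma_j\in\{-1,0,1\}\Big\}.$$
A run of $\ell$ ones in $a$ contributes fewer than $2^{\ell+1}$ values. A uniform $a$ has about $n/2$ ones, in about $n/4$ runs. So all but a vanishing fraction of the indices satisfy $|\Gamma_a|\le N^{0.8}$. Call these *sparse*.

For each $n\ge n_0$, each sparse $a\in\{0,1\}^n$ and each $t\in\mathbb Z$, *plant* $(a,t)$ with probability $2^{-1.9n}$. These choices are independent of each other and of $X$. Erase $t+\Gamma_a$ for every planted pair. This defines a B-process. Its erasure probability is at most $\sum_{n\ge n_0}2^{-0.1n}$, which is below $\epsilon_0$ for large $n_0$.

Say that $a$ is *hit* if $(a,t)$ is planted for some $t\in I$. In that case, let $x$ be the indicator of
$$\{t'\in I:\ t'[j]=t[j]\text{ whenever }a_j=0\}.$$
This set lies in $t+\Gamma_a$ and is therefore erased. By (5), the transform of $x$ equals $1$ at $a$, and vanishes at $a'$ unless $a'\ge a$ coordinatewise. So adding $x$ to $X_1^N$ flips $U_I(a)$ and preserves $Q_I(a)$. Given the planted pairs, each hit bit is thus uniform given its past and the observations.

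Sparse indices are hit independently, each with probability at least $N^{-0.9}/2$. If $\mathcal L_N$ has positive lower density, the number $k$ of its hit indices tends to infinity in probability. Given the planted pairs, a sequential decoder succeeds with probability at most $2^{-k}$. ∎

## VIII. Proof of Theorem 5

We let $Y$ disclose long parity checks on $X$. They are chosen so randomly that any fixed parity of the past is unlikely to be known in the far future. Yet in every long block, some check determines a high-entropy bit.

Let $X$ be i.i.d. and uniform. Put $\zeta=2^{-2/3}$. Independently of $X$, let $L_t$ be i.i.d. symbols equal to $0$, $1$, $*$ with probabilities $\zeta/2$, $\zeta/2$, $1-\zeta$.

There is a *record* at $t$, of length $\ell\ge\ell_0$ and value $d$, if $L_t=L_{t+\ell+1}=*$ and the $\ell$ symbols between them are bits that spell $d$ in binary. In that case set
$$C_t=\sum_{k\preceq d}X_{t-k}\pmod2,$$
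where $k\preceq d$ means that every binary one of $k$ is a one of $d$. We say that this record *starts* at $t-d$. If there is no record at $t$, set $C_t=0$. Let $Y_t=(L_t,C_t)$.

This is a B-process. Since each record discloses at most one bit, $\mathcal H>0.9$ for large $\ell_0$.

A record with specified position, length and value has probability $(1-\zeta)^22^{-5\ell/3}$. So a record of value $d$ occurs at $t$ with probability $O((d+1)^{-5/3})$. Two distinct specified records are independent or incompatible, unless they share a symbol $*$. In that case their joint probability is $1/(1-\zeta)$ times the product.

*Strong mixing.* Let $A\in\sigma(Z_{-\infty}^0)$ and $B\in\sigma(Z_{k+1}^\infty)$. Up to probability $\zeta^k$, the event $A$ coincides with an event $\tilde A$ determined by $X_{-\infty}^0$ and $L_{-\infty}^k$. The event $B$ is determined by $X$ and $L_{k+1}^\infty$. Hence $\operatorname{Cov}(1_{\tilde A},1_B)=\operatorname{Cov}(f,1_B)$, where $f=\Pr(\tilde A|X_{-\infty}^0)$.

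Given $L_{k+1}^\infty$, the future discloses exactly the linear forms in the span $\mathcal F$ of the $X_t$ and $C_t$ with $t>k$. Expanding $f$ in characters gives
$$E\big(E[f-Ef\,|\,Z_{k+1}^\infty]\big)^2=\sum_{\chi\ne0}\hat f(\chi)^2\Pr(\chi\in\mathcal F)\le\sup_{\chi\ne0}\Pr(\chi\in\mathcal F),$$
where $\chi$ ranges over the linear forms in $X_{-\infty}^0$.

Let $u\le0$ be the leftmost time appearing in $\chi$. If $\chi\in\mathcal F$, then either a record located after $k$ starts at $u$, or two such records start at the same time $u'<u$. These events have total probability
$$O(k^{-2/3})+O\Big(\sum_{u'\le0}(k-u')^{-4/3}\Big)=O(k^{-1/3}).$$
Thus $|\Pr(A\cap B)-\Pr(A)\Pr(B)|=O(k^{-1/6})$.

*Failure of uniformity.* Consider records of length $\ell=n-2$ at times $t\in(N/4,N/2]$. They are visible in $Y_1^N$, and their checks are linear forms in $X_1^N$. The *leading index* of a form is the largest $i$ such that $U_i$ occurs when the form is written in terms of $U_1^N$.

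Identify $X_t$ with $x^{t-1}$. The check becomes the polynomial $x^u(1+x)^d$, with $u=t-d-1$. Write a nonzero form as $f_0(x^2)+xf_1(x^2)$. By (5), if $f_0=f_1$, its leading index is $0$ followed by the leading index of $f_0$. Otherwise, it is $1$ followed by the leading index of $f_0+f_1$.

Apply this with $u=2u'+u_0$ and $d=2d'+d_0$. The first bit of the leading index is $0$ exactly when $(u_0,d_0)=(0,1)$. The recursion continues with the pair $(u',d'+u_0d_0)$. If $t$ and $d$ are uniform over their ranges, then $(u,d)$ is uniform modulo $2^\ell$. So the first $\ell$ bits of the leading index are independent, and each equals $1$ with probability $3/4$.

For large $N$, the set $\mathcal U_N$ has density above $0.9$. More than $60\%$ of the prefixes of length $\ell$ then have all four extensions in $\mathcal U_N$. More than $10\%$ have this property and at least $\ell/2$ ones. Each of the latter has probability at least $(3/16)^{\ell/2}$. So the leading index lies in $\mathcal U_N$ for a fraction at least $0.1\,(3/4)^{\ell/2}$ of the $4^\ell$ pairs $(t,d)$.

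The number of records present with leading index in $\mathcal U_N$ therefore has mean at least
$$0.1\,(1-\zeta)^2\big(2^{1/3}\sqrt{3/4}\big)^\ell\to\infty .$$
Its variance is at most three times its mean, since only records sharing a $*$ are positively correlated. Hence such a record exists with probability tending to $1$.

Choose the first such record, which is a function of $Y_1^N$. Under $P_N$ its check always holds. Under $P_N^{\mathcal U_N}$ its leading bit is uniform given the past, so the check fails with probability $1/2$. ∎

## IX. Appendix

*Proof of Lemma 7.* Let $H^a$ be the conditional entropy at index $a$. Let $H_n$ be its value at the first $n$ terms of a sequence of fair bits. As in [3], stationarity gives $H^{a0}+H^{a1}\le2H^a$. So $H_n$ converges almost surely and in $L^1$, and $EH_n\to\mathcal H$. It suffices to show that $E[H_n(1-H_n)]\to0$.

Let $h(x)$ be the entropy of a bit with absolute bias $x$. Let $\Delta_1,\Delta_2,\Delta_3$ be the absolute biases at $a$ in three consecutive blocks of length $N$.

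Apply Lemma 6 at length $2N$, with $q$ making the two halves independent. Here $\kappa=2H(Z_1^N)-H(Z_1^{2N})=o(N)$. By (N3) and the uniform continuity of $h$, the average over $a$ of $|H^{a0}-Eh(\Delta_1\Delta_2)|$ tends to $0$. By $L^1$ convergence, so does the average of $|H^{a0}-H^a|$. Hence, on average over $a$,
$$E\Big[h(\Delta_1\Delta_2)-\frac{h(\Delta_1)+h(\Delta_2)}2\Big]\to0 .$$

The integrand is continuous and nonnegative on $[0,1]^2$, and vanishes only at $(0,0)$ and $(1,1)$. So $(\Delta_1,\Delta_2)$ approaches this two-point set in probability, and so does $(\Delta_2,\Delta_3)$. It follows that the average of $E[h(\Delta_1)(1-h(\Delta_3))]$ tends to $0$. The first and third blocks are $N$ apart, so this expectation is at least $H^a(1-H^a)-\beta(N)$. ∎

*Proof of Lemma 12.* (a) Let $A'=(t,t+w]$ and $A''=A_2\setminus A'$. Then
$$\rho_A(t)\le\frac{p(Z_{A_1},Z_{A''})}{p(Z_{A_1})\,p(Z_{A''})}\cdot\frac1{p(Z_{A'}|Z_{A''})}.$$
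The first factor has mean at most $1$ under the product law. By (1), the probability that it exceeds $\lambda$ outside $\Xi_t^w$ is at most $2/\lambda$. The second factor has mean at most $|\mathcal Z|^w$, so Markov's inequality finishes the proof.

(b) Let $\mu$ be the law under which $Z_{-\infty}^0$ and $Z_1^\infty$ are independent, with their true marginals. The ratios $\rho_k=\rho_{(-k,k]}(0)$ form a martingale under $\mu$. By (a) and (1), for $k\ge w$,
$$E_\mu[\rho_k1\{\rho_k>\lambda^2\}]=\Pr(\rho_k>\lambda^2)\le2\beta(w)+(2+|\mathcal Z|^w)/\lambda .$$
The martingale is thus uniformly integrable, and the true law has a density $F$ with respect to $\mu$.

Put $F_w=E_\mu[F|Z_{-w+1}^\infty]$. The law with density $F_w$ draws the past from its true law, and then draws the future given only the last $w$ symbols of the past. We may therefore take $\tau_w=\frac12E_\mu|F-F_w|$, which tends to $0$ by martingale convergence. ∎

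*Proof of Corollary 3.* Take $\mathcal L_N$ from Theorem 1, and take $\mathcal U_N$ from Theorem 2 applied to $X$ alone. For large $N$, the set $\mathcal L_N$ lies in $\{i:H(U_i|Q_i)<1/2\}$. Likewise, $\mathcal U_N$ lies in $\{i:H(U_i|U_1^{i-1})\ge1/2\}$. By Lemma 7, each inclusion misses only $o(N)$ indices. Since conditioning reduces entropy, the two larger sets cover all indices. Hence $|\mathcal L_N\cap\mathcal U_N|/N\to\mathcal H_X-\mathcal H$.

Following [4], place a uniform message on $\mathcal L_N\cap\mathcal U_N$. Generate the other bits with shared randomness: uniformly on $\mathcal U_N$, and from $P(U_i|U_1^{i-1})$ elsewhere. By Theorem 2, the resulting law of input and output is within $o(1)$ of the true one.

The receiver uses the guesses of Theorem 1 on the message positions, and regenerates the other bits. Its error probability tends to $0$, and some fixed value of the shared randomness does at least as well. For i.i.d. uniform inputs, take $\mathcal U_N$ to be all indices. The code is then a coset of a polar code. ∎

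*General output alphabets.* Let $Y_t$ take values in a standard Borel space. Choose successively finer finite quantizers that generate its $\sigma$-field. Each quantized process is absolutely regular.

By subadditivity, $\mathcal H=\inf_N\frac1NH(X_1^N|Y_1^N)$, and the same holds after quantization. For fixed $N$, the quantized conditional entropies decrease to the true one. Exchanging the two infima shows that the quantized rates decrease to $\mathcal H$. Theorem 1 and Corollary 3 follow by refining the quantizer slowly enough with $N$, where quantizing one symbol counts as one operation.
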